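\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\v}[1]{\boldsymbol{\mathbf{#1}}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\me}{\mathrm e}
\newcommand{\mb}{\mathrm b}

\title{Stability for the inverse electroseismic problem from one experiment, without geometric conditions}
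\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the permittivity, permeability, conductivity and electrokinetic coupling coefficient in the Maxwell--Biot system. The known stability estimate needs two experiments, measurements in a neighborhood of the boundary, and pseudoconvex wave speeds. We prove that, for almost every initial electromagnetic field of any prescribed Sobolev regularity, boundary data from one experiment determine the four coefficients, with no convexity or non-trapping condition. The stability is of H\"older type, and the exponent tends to $1$ as the a priori smoothness of the coefficients grows. For the coupling coefficient we assume that the shear speed equals a compressional speed at most on a null set. An example shows that the exponent $1$ cannot be reached in general, and that ``almost every'' cannot be replaced by ``every''.
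\end{abstract}

\section{Introduction}

An electric field applied to a fluid-saturated rock moves the ions of the pore fluid and so generates seismic waves. Electroseismic imaging uses this conversion to locate electric contrasts underground. The standard description, due to Pride \cite{Pride}, couples Maxwell's equations to Biot's equations of poroelasticity \cite{Biot}. We work with the time-domain version studied by Bonnetier, Triki and Xue \cite{BTX}:
\begin{align}
\partial_t\v D-\curl(\alpha\v B)+\gamma\v D&=0, & \partial_t\v B+\curl(\beta\v D)&=0,\label{max}\\
\rho\,\partial_t^2\v u+\rho_f\partial_t^2\v w-\div\v\tau&=0, &
\rho_f\partial_t^2\v u+\rho_e\partial_t^2\v w+\nabla p+\tfrac\eta\kappa\partial_t\v w&=\xi\v D,\label{biot}\\
(\lambda\div\v u+C\div\v w)\v I+2G\sym\nabla\v u&=\v\tau, & C\div\v u+M\div\v w&=-p.\label{const}
\end{align}
Here $\v D,\v B$ are the electric and magnetic fluxes, $\v u$ and $\v w$ the solid and relative fluid displacements, $\v\tau$ the stress and $p$ the pore pressure. The unknown is $q=(\alpha,\beta,\gamma,\xi)$: the inverse permeability, the inverse permittivity, the ratio of conductivity to permittivity, and the coupling coefficient. The other coefficients, called the Biot coefficients, are known positive functions with $\rho_0:=\rho\rho_e-\rho_f^2>0$ and $\lambda M>C^2$.

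The equations hold in $Q=\Omega\times(0,T)$, where $\Omega\subset\mathbb R^3$ is a bounded smooth domain with outer normal $\v n$. On $\Sigma=\partial\Omega\times(0,T)$ we impose
\begin{equation}\label{bc}
\v n\times\v D=0,\qquad \v n\cdot\v B=0,\qquad \v\tau\v n=0,\qquad p=0.
\end{equation}
At $t=0$ the fields $\v u,\v w,\partial_t\v u,\partial_t\v w$ vanish. An \emph{experiment} is a choice of the initial value $U_0=(\v D_0,\v B_0)$ in
\[
\cX=\{U_0\in H^1(\Omega)^6:\ \div\v D_0=\div\v B_0=0,\ \v n\times\v D_0=0,\ \v n\cdot\v B_0=0\}.
\]
We do not require $\div\v D=0$ for $t>0$, since \eqref{max} would then force $\nabla\gamma\cdot\v D=0$.

\medskip
Chen and Yang \cite{CY} and Chen and de Hoop \cite{CdH} treated the electromagnetic step of the inversion from internal data. For the full system, the best result we know is \cite[Theorem 4.1]{BTX}. It gives H\"older stability for $q$ from two experiments satisfying a rank condition. All four fields are measured in a neighborhood $\omega$ of $\partial\Omega$, in which $q$ is known, and each of the four wave speeds must satisfy a pseudoconvexity inequality. The authors leave the relaxation of these constraints for future work. Their proof uses Carleman estimates in the manner of Bukhgeim and Klibanov \cite{BK}, as do the results for Maxwell's system in \cite{BCS} and for Biot's system in \cite{BY}.

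For the scalar wave equation, with all initial data available, Ammari, Choulli and Triki obtained H\"older stability under the geometric control condition \cite{ACT2}, and logarithmic stability from partial boundary data without it \cite{ACT1}. The recent Lipschitz estimate of Filippas and Oksanen \cite{FO} for a formally determined problem assumes a foliation by null cones. Helin, Lassas and Oksanen \cite{HLO1,HLO2} showed that one pseudorandom or white noise source determines the scattering relation. Almost sure identifiability from random measurements is also the subject of \cite{APSS}, for finite-dimensional analytic models, and of \cite{single}, which uses one random input and rank conditions.

\medskip
Our main result, Theorem \ref{main}, removes the pseudoconvexity conditions. For almost every $U_0\in\cX\cap H^s$, and for all $q_1,q_2$ in a bounded class of $W^{m,\infty}$ media,
\[
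\|q_2-q_1\|_{L^\infty(\Omega)}\le C_1\,\mathfrak O^{\theta},\qquad 0<\theta<\frac{m-2s-12}{m+2s+8}.
\]
Here $\mathfrak O$ is the $H^{-1}(\Sigma)$ distance between the boundary data of this one experiment. The media may trap rays, and $q$ need not be known near $\partial\Omega$. The time $T$ has only to exceed the travel times from the deepest point to the boundary. When $q$ is known in $\omega$, as in \cite{BTX}, the seismic fields in $\omega$ suffice (Corollary \ref{cor}).

Compared with \cite{BTX} there are three restrictions: the initial value is generic, the coefficients have more derivatives, and the recovery of $\xi$ uses the condition (H) of Section \ref{sec:go} on the known coefficients. The first cannot be avoided. Theorem \ref{sharp} gives a medium in which no H\"older estimate holds for any finite family of smooth compactly supported initial values. It also shows that a loss of order $s/m$ in the exponent is necessary.

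The proof rests on the identity \eqref{key}, which expresses the response to the difference of two generators through the difference of two measurement operators. Since every point is joined to the boundary by a shortest ray, geometric optics \cite{Lax} then shows that the latter difference has many large singular values. Their number exceeds the metric entropy of the class of media, so one Gaussian initial value separates all pairs. This last step adapts the covering argument of Hunt and Kaloshin \cite{HK} to a class of infinite dimension.

\medskip
Section \ref{sec:fw} treats the forward problem, and Section \ref{sec:go} constructs high-frequency solutions of the adjoint system. The main theorem is stated and proved in Section \ref{sec:inv}. Section \ref{sec:opt} contains the counterexample.

\section{The forward problem and the boundary data}\label{sec:fw}

Fix integers $s\ge1$ and $m>2s+12$, and assume that the Biot coefficients belong to $C^m(\overline\Omega)$. For a positive function $c$, let $T(c)$ be the largest distance from a point of $\Omega$ to $\partial\Omega$ in the metric $c^{-2}dx^2$. Given $K\ge1$, the admissible class is
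\[
\cQ=\big\{q:\ \|q\|_{W^{m,\infty}(\Omega)}\le K,\quad \alpha,\beta\ge 1/K,\quad T(\sqrt{\alpha\beta})\le T-1/K\big\}.
\]
It is compact in $C^{m-1}(\overline\Omega)$. Positive constants $C_0,c_0$ may change from line to line and depend only on $\Omega,T,K,m,s$ and the Biot coefficients. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and Hermitian product of $L^2(\Omega)$, with a subscript $Q$ for $L^2(Q)$. For two media $q_1,q_2$, an index $j$ refers to $q_j$, and
$\hat q=(\hat\alpha,\hat\beta,\hat\gamma,\hat\xi)=q_2-q_1$.

We put the system in first-order form. The state is $U=(U^\me;U^\mb)$, where
\[
U^\me=(\v D,\v B),\qquad
U^\mb=(\rho\partial_t\v u+\rho_f\partial_t\v w,\ \rho_f\partial_t\v u+\rho_e\partial_t\v w,\ \sym\nabla\v u,\ \div\v w).
\]
We identify $U_0\in\cX$ with the state $(U_0;0)$. With $\v a\odot\zeta=\sym(\v a\zeta^T)$, define
\begin{align*}
\v Q_qU&=(\beta\v D,\alpha\v B;\ \partial_t\v u,\partial_t\v w,\v\tau,-p),\\
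\v R_qU&=(-\gamma\v D,0;\ 0,\xi\v D-\tfrac\eta\kappa\partial_t\v w,0,0),\\
\v A(\zeta)(\v E,\v H;\v a_1,\v a_2,\v S,\varpi)&=(\zeta\times\v H,-\zeta\times\v E;\ \v S\zeta,\varpi\zeta,\v a_1\odot\zeta,\v a_2\cdot\zeta),
\end{align*}
where $\v S$ is a symmetric matrix. The matrix $\v Q_q(x)$ is symmetric positive definite and $\v A(\zeta)$ is symmetric. Both are block diagonal. The system becomes
\[
\partial_tU=\cG_qU,\qquad \cG_q=\v A(\nabla)\v Q_q+\v R_q .
\]
The domain of $\cG_q$ consists of the $U$ for which the components of $\v Q_qU$ satisfy $\v E\in H_0(\curl)$, $\v H\in H(\curl)$, $\v a_1\in H^1$, $\v a_2,\v S\in H(\div)$, $\v S\v n=0$ and $\varpi\in H^1_0$. The condition $\v n\cdot\v B=0$ propagates from $t=0$.

\begin{lemma}\label{group}
For $q\in\cQ$, the operator $\cG_q$ generates a strongly continuous group on $L^2(\Omega)$. For $0\le t\le T$,
\begin{equation}\label{energy}
\|e^{t\cG_q}\Phi\|\le C_0\|\Phi\|,\qquad \|(e^{t\cG_q}\Phi)^\me\|\le C_0\|\Phi^\me\|.
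\end{equation}
If $\Phi=(\v D_0,\v B_0;0)\in H^1(\Omega)$ and $\v n\times\v D_0=0$, then
\begin{equation}\label{lip}
\|e^{t\cG_2}\Phi-e^{t\cG_1}\Phi\|\le C_0\big(\|(\hat\alpha,\hat\beta)\|_\infty\|\Phi\|_{H^1}+\|\hat q\|_\infty\|\Phi\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Each block of $\v A(\nabla)$ has the form $\left(\begin{smallmatrix}0&-d^*\\ d&0\end{smallmatrix}\right)$ with $d$ closed and densely defined. For the second block, closedness follows from Korn's inequality. Thus $\v A(\nabla)\v Q_q$ is skew-adjoint for the product $(\v Q_q\cdot,\cdot)$. Since $\v R_q$ is bounded and $U^\me$ solves a closed system, \eqref{energy} follows.

Let $U_j=e^{t\cG_j}\Phi$ and $\v N=\v Q_2^{-1}\v Q_1$. Then $\v NU_1$ lies in the domain of $\cG_2$, and
\[
(\partial_t-\cG_2)\v NU_1=(\v N-\v I)\partial_tU_1+(\v R_1-\v R_2\v N)U_1 .
\]
Moreover $|\v N-\v I|\le C_0|(\hat\alpha,\hat\beta)|$ and $\|\partial_tU_1\|\le C_0\|\cG_1\Phi\|\le C_0\|\Phi\|_{H^1}$. Duhamel's formula for $U_2-\v NU_1$ gives \eqref{lip}.
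\end{proof}

For $\Phi$ in the domain of $\cG_q$ and $U=e^{t\cG_q}\Phi$, the boundary data are
\[
\cM_q\Phi=\v A(\v n)\v Q_qU|_\Sigma=(\v n\times\alpha\v B,0;\ 0,0,\partial_t\v u\odot\v n,\v n\cdot\partial_t\v w).
\]
They amount to the tangential magnetic field, the solid velocity and the normal fluid velocity. Let $H^{-1}(\Sigma)$ be the dual of $H^1_0(\Sigma)$, with pairing $\langle\cdot,\cdot\rangle$, and set
\[
\cD=\cM_2-\cM_1,\qquad \cP_q=\partial_t-\v Q_q\v A(\nabla)+\v R_q^T .
\]

\begin{lemma}\label{data}
The map $\cM_q$ extends to a bounded operator $L^2(\Omega)\to H^{-1}(\Sigma)$. If $Z\in H^1(Q)$, $Z(T)=0$ and $Z|_\Sigma\in H^1_0(\Sigma)$, then
\begin{equation}\label{green}
\langle\cM_q\Phi,Z\rangle=-(\Phi,Z(0))-(e^{t\cG_q}\Phi,\cP_qZ)_Q .
\end{equation}
We have $\cD\Phi=0$ whenever $\Phi^\me=0$, and
\begin{equation}\label{lipdata}
\|\cD U_0\|_{H^{-1}(\Sigma)}\le C_0\|\hat q\|_\infty\|U_0\|_{H^1},\qquad U_0\in\cX .
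\end{equation}
Finally, if $\Phi$ is in the domains of $\cG_1$ and $\cG_2$, then
\begin{equation}\label{key}
\cM_2(\cG_2-\cG_1)\Phi=\partial_t\cD\Phi-\cD\cG_1\Phi .
\end{equation}
\end{lemma}

\begin{proof}
For $\Phi$ in the domain, \eqref{green} is Green's formula. Every element of $H^1_0(\Sigma)$ extends boundedly to some $Z\in H^1(Q)$ that vanishes at $t=0,T$ and is supported in a prescribed collar of $\Sigma$. Hence $\cM_q$ is bounded, and \eqref{green} extends by density. The same test functions and \eqref{lip} give \eqref{lipdata}. If $\Phi^\me=0$, the solution does not depend on $q$. Identity \eqref{key} follows by subtracting the relations $\partial_t\cM_j\Phi=\cM_j\cG_j\Phi$.
\end{proof}

\section{High-frequency solutions of the adjoint system}\label{sec:go}

The shear speed of Biot's system is $c_S=(G\rho_e/\rho_0)^{1/2}$. It equals one of the two compressional speeds exactly on the compact set
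\[
\cZ=\big\{x\in\overline\Omega:\ (\lambda+2G-c_S^2\rho)(M-c_S^2\rho_e)=(C-c_S^2\rho_f)^2\big\}.
\]
To recover $\xi$ we shall assume that
\begin{equation}\tag{H}
\cZ\text{ has Lebesgue measure zero.}
\end{equation}
This allows the speeds to cross. It holds if the slow compressional wave is slower than the shear wave and the fast one is faster. It also holds for any Biot medium after adding almost any small constant to $C$. Indeed, $c_S$ does not depend on $C$, so each $x$ lies in $\cZ$ for at most two values of the constant, and Fubini's theorem applies.

We treat the two diagonal blocks of $\cP_q$ together. In case $\me$ we put $c=\sqrt{\alpha\beta}$. In case $\mb$ we put $c=c_S$ and assume (H) and $T>T(c_S)$. In this section $\cP,\v Q,\v A$ denote the relevant blocks. For $\zeta\ne0$ and $\v e\perp\zeta$, the polarization vector is
\begin{equation}\label{pol}
z(\zeta,\v e)=\Big(\v e,\ \frac{\alpha}{c|\zeta|}\zeta\times\v e\Big)\ \text{ in case }\me,\qquad
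z(\zeta,\v e)=\Big(\v e,\ -\frac{\rho_f}{\rho_e}\v e,\ -\frac{2G}{c|\zeta|}\v e\odot\zeta,\ 0\Big)\ \text{ in case }\mb .
\end{equation}

\begin{lemma}\label{beam}
For each $\epsilon\in(0,1)$ there are $r_0,C_\epsilon>0$ with the following property. Let $q\in\cQ$ and $x_0\in\overline\Omega$. On $B(x_0,r_0)$ there are a real function $\psi$ with $c|\nabla\psi|=1$ and a real unit field $\v e\perp\nabla\psi$, both bounded by $C_\epsilon$ in $C^{m-3}$. Let $k^{-1/2}\le h\le1$, and let $b\in C_c^\infty(\Omega\cap B(x_0,r_0))$ satisfy
\begin{equation}\label{amp}
\|b\|=1,\qquad \|b\|_{H^j}\le C_0h^{-j}\quad(j\le s+4).
\end{equation}
Then there is $Z\in H^3(Q)$, vanishing near $t=T$ and with $Z|_\Sigma$ vanishing near $t=0$, such that
\begin{gather}
\|Z(0)-e^{ik\psi}b\,z(\nabla\psi,\v e)\|\le \frac{C_\epsilon}{kh},\qquad
\|\cP Z\|_Q\le\epsilon+\frac{C_\epsilon}{kh^2},\label{beam1}\\
\|Z\|_{H^j(Q)}\le C_\epsilon k^j\quad(0\le j\le3).\label{beam2}
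\end{gather}
\end{lemma}

\begin{proof}
\emph{The phase.} Extend the coefficients to $\mathbb R^3$, keeping their positivity properties and making them constant outside a ball. We use an extension of $q$ that is continuous for the $C^{m-1}$ topology. Let $d$ be the distance of $c^{-2}dx^2$, and fix $(q,x_0)$.

The points $y\notin\overline\Omega$ with $d(x_0,y)<T$ form a nonempty open set. Almost every such $y$ lies outside the cut locus of $x_0$. In case $\mb$, (H) and Fubini's theorem in geodesic polar coordinates show also that, for almost every $y$, the minimizing geodesic from $x_0$ to $y$ meets $\cZ$ in a set of length zero. Fix such a $y$.

Then $x_0$ is outside the cut locus of $y$. So $\psi=-d(y,\cdot)$ is $C^{m-2}$ near this geodesic, except at $y$, and $c|\nabla\psi|=1$. The flow $F_t$ of $c^2\nabla\psi$ carries $x_0$ along the geodesic towards $y$. Choose $t_0<t_1<d(x_0,y)$ and $r>0$ so that $F_t(B(x_0,r))$ is defined for $0\le t\le t_1$ and misses $\overline\Omega$ for $t_0\le t\le t_1$. If $r$ is small, the field $\v e$ exists on $B(x_0,r)$.

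\emph{The symbol.} The matrix $\v L(\zeta)=c|\zeta|\v I+\v Q\v A(\zeta)$ is symmetric for the scalar product defined by $\v Q^{-1}$. Substitution shows that it annihilates the two-dimensional space of vectors \eqref{pol}. Let $\pi(\zeta)$ be the orthogonal projection onto that space. It is smooth in $\zeta$, even on $\cZ$, and $\v L\pi=\pi\v L=0$. Splitting into components transverse and parallel to $\zeta$ shows that $\ker\v L$ is the range of $\pi$, except in case $\mb$ at points of $\cZ$. Away from these points $\v L+\pi$ is invertible.

From now on $\zeta=\nabla\psi$. Differentiating $\v L\pi=0$ with respect to $\zeta$ in a direction $\zeta'$ gives
\begin{equation}\label{diff}
\big(c^2\nabla\psi\cdot\zeta'+\v Q\v A(\zeta')\big)\pi=-\v L\,\pi'[\zeta'],
\end{equation}
where $\pi'[\zeta']$ is the directional derivative of $\pi$.

\emph{The amplitudes.} By \eqref{diff}, $\pi\cP\pi$ equals $\pi(\partial_t+c^2\nabla\psi\cdot\nabla)\pi$ up to a term of order zero. Solving an ordinary differential equation along $F_t$, we find $v=\pi v$ with $\pi\cP v=0$ and $v(0)=z(\nabla\psi,\v e)$. Define $\tilde b(t,F_t(x))=b(x)$. By \eqref{diff} again,
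\[
\cP(\tilde bv)=\tilde b\,\cP v+\v L\,\pi'[\nabla\tilde b]v .
\]
In case $\me$ let $\chi=0$. In case $\mb$ let $0\le\chi\le1$ be a smooth function equal to $1$ near $\cZ$. For $t\le t_1$ and $x\in\overline\Omega$ set
\[
Z=e^{ik(\psi-t)}(\tilde bv+k^{-1}z_1),\qquad
z_1=-i\Big(\pi'[\nabla\tilde b]v+(1-\chi)\tilde b\,(\v L+\pi)^{-1}\cP v\Big).
\]
This vanishes for $t_0\le t\le t_1$, and we extend it by zero. Since $\pi\cP v=0$, we have $\v L(\v L+\pi)^{-1}\cP v=\cP v$. Together with $\cP(e^{ik(\psi-t)}a)=e^{ik(\psi-t)}(\cP a-ik\v La)$, this gives
\[
\cP Z=e^{ik(\psi-t)}\big(\chi\tilde b\,\cP v+k^{-1}\cP z_1\big).
\]
The squared $L^2(Q)$ norm of the first term is at most a constant, independent of $\chi$ and $b$, times
\[
\sup_{x\in B(x_0,r)}\int_0^{t_1}\chi(F_t(x))^2\,dt .
\]
The central ray meets the compact set $\cZ$ in zero length. We can therefore make this term at most $\epsilon$ in norm, by first shrinking the support of $\chi$ and then $r$. As $z_1$ contains only one derivative of $b$, the remaining bounds follow from \eqref{amp}.

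\emph{Uniformity.} Case $\mb$ does not involve $q$. In case $\me$, the same $y,t_0,t_1$ and a fixed $r$ serve for all media of $\cQ$ close to $q$ in $C^{m-1}$, with $\psi=-|\exp_y^{-1}|$. This is because $\exp_y$ remains a diffeomorphism near the segment, with uniform bounds. A finite covering of the compact set $\cQ\times\overline\Omega$ gives $r_0$ and $C_\epsilon$.
\end{proof}

\section{The inverse problem}\label{sec:inv}

We first specify the random initial value. Let $\mathcal W=H_0^{s+3}(\Omega)^6$ and
\[
\cC A=(\curl\v A_1,\curl\v A_2),\qquad A=(\v A_1,\v A_2)\in\mathcal W .
\]
Take a real orthonormal basis $(\phi_j)$ of $\mathcal W$ and independent standard Gaussian variables $g_j$, and put
\[
W=\sum_jg_j\,\cC\phi_j .
\]
The embedding $H_0^{s+3}(\Omega)\subset H_0^{s+1}(\Omega)$ is Hilbert--Schmidt, since $2>3/2$ (Maurin's theorem \cite[Chapter 6]{AF}). So the series converges almost surely in $\cX\cap H_0^s$. The law of $W$ depends only on $\Omega$ and $s$.

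\begin{theorem}\label{main}
Let $s\ge1$, $m>2s+12$ and $0<\theta<\dfrac{m-2s-12}{m+2s+8}$, and let $U_*\in\cX$ be arbitrary. For almost every $W$ there is a constant $C_1$ such that the solutions with initial value $U_0=U_*+W$ satisfy the following estimates, simultaneously for all $q_1,q_2\in\cQ$.
\begin{enumerate}
\item[(a)] With no further assumption,
\[
\|(\hat\alpha,\hat\beta,\hat\gamma)\|_{L^\infty(\Omega)}\le C_1\,\|\v n\times(\alpha_2\v B_2-\alpha_1\v B_1)\|_{H^{-1}(\Sigma)}^{\theta}.
\]
\item[(b)] If (H) holds and $T>T(c_S)$, then
\[
\|q_2-q_1\|_{L^\infty(\Omega)}\le C_1\,\mathfrak O^\theta,\qquad \mathfrak O=\|\cM_{q_2}U_0-\cM_{q_1}U_0\|_{H^{-1}(\Sigma)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $C_1$ the estimates define a closed set of initial values. Since $U_*$ is arbitrary, the good initial values form a prevalent subset of $\cX\cap H^s$ in the sense of \cite{HSY}, and in particular a dense one. The constant $C_1$ depends on $U_0$. Taking a countable intersection over $K$, we obtain one experiment that is good for every $K$.
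\end{remark}

\begin{remark}
The observation time in (a) is optimal. If $T<T(\sqrt{\alpha\beta})$, finite speed of propagation shows that changing $q$ near a deepest point does not affect the magnetic data, whatever $U_0$ is.
\end{remark}

The next statement is set in the framework of \cite{BTX}. Let $\omega\subset\Omega$ be a neighborhood of $\partial\Omega$ and $Q_\omega=\omega\times(0,T)$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}(b), almost every $U_0$ has the following property. There is $C_2$ such that, for all $q_1,q_2\in\cQ$ with $q_1=q_2$ and $\xi_1\ge1/K$ in $\omega$,
\[
\|q_2-q_1\|_{C^2(\overline\Omega)}\le C_2\,\|(\v u_2-\v u_1,\v w_2-\v w_1)\|_{H^3(Q_\omega)}^{\theta(1-2/m)} .
\]
\end{corollary}

\begin{proof}
Test functions supported in $\overline\omega\times[0,T]$ in \eqref{green} give
\begin{equation}\label{collar}
\mathfrak O\le C\!_\omega\,\|U_2-U_1\|_{L^2(Q_\omega)},
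\end{equation}
with $C\!_\omega$ depending also on $\omega$. In $Q_\omega$ the difference of the two solutions solves the system with zero initial values. The second equation in \eqref{biot} bounds $\v D_2-\v D_1$ in $H^1(Q_\omega)$ by the $H^3(Q_\omega)$ norm of the seismic difference. Integrating the second equation in \eqref{max} in time then bounds $\v B_2-\v B_1$ in $L^2(Q_\omega)$. We conclude with Theorem \ref{main}(b) and the inequality $\|\hat q\|_{C^2}\le C_0\|\hat q\|_\infty^{1-2/m}$.
\end{proof}

The proof of Theorem \ref{main} occupies the next three subsections. We write it for (b). Part (a) is obtained by deleting throughout the block $\mb$, the coefficient $\xi$ and the case $l=4$ below. The first two subsections prove the following deterministic statement.

\begin{proposition}\label{sv}
There are $c_0,k_0>0$ with the following property. Let $q_1,q_2\in\cQ$, $0<\delta\le\min(1,\|\hat q\|_\infty)$ and $k^{1/2}(\delta/k)^{1/m}\ge k_0$. Then the compact operator $\cD\cC:\mathcal W\to H^{-1}(\Sigma)$ has at least $c_0k^{3/2}(\delta/k)^{3/m}$ singular values larger than $c_0\delta k^{-s-5}$.
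\end{proposition}

Complexification does not change singular values, so we may use complex fields in its proof.

\subsection{Detecting the parameters with wave packets}

We use constants $\epsilon,\epsilon_0\in(0,1)$ and $h_0,k_0\ge1$, which will be fixed in this order. In this subsection $C_0,c_0$ are independent of all four, while $C_\epsilon$ and $O_\epsilon(\cdot)$ depend on $\epsilon$ only. We may assume throughout that $C_\epsilon h_0^{-2}\le1$. Set
\[
f=(k\hat\alpha,\ k\hat\beta,\ \hat\gamma,\ \epsilon_0\hat\xi),\qquad \Lambda=\max_l\|f_l\|_\infty\ge\epsilon_0\delta .
\]
Since $\|f\|_{W^{m,\infty}}\le C_0k$, interpolation gives
\[
\|\nabla f\|_\infty\le C_0\Lambda^{1-1/m}k^{1/m}\le C_0\Lambda\big(k/(\epsilon_0\delta)\big)^{1/m}.
\]
Hence there are an index $l$ and a ball $\mathcal B\subset\Omega$ of radius $\ell=c_0(\epsilon_0\delta/k)^{1/m}$ on which $f_l$ has constant sign and $|f_l|\ge\Lambda/2$. Put $h=h_0k^{-1/2}$. For $k_0$ large we have $h\le\ell\le\min(1,r_0)$, and so $\|\nabla f\|_\infty\le C_0\Lambda/h$.

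Apply Lemma \ref{beam} to $q_2$ at the center of $\mathcal B$, in case $\me$ if $l\le3$ and in case $\mb$ if $l=4$. Let $b\in C_c^\infty(\mathcal B)$ satisfy \eqref{amp}, and complete the resulting $Z$ by zero in the other block. Write $\v\nu=c\nabla\psi$ and $\v e'=\v\nu\times\v e$. For $\v g\in\{\v e,\v e'\}$ define
\[
\v P_{\v g}=ik^{-1}c\,e^{ik\psi}b\ \v\nu\times\v g .
\]
Since $(kh)^{-1}\le(kh^2)^{-1}=h_0^{-2}$, we have in $L^2(\Omega)$
\[
\curl\v P_{\v g}=e^{ik\psi}b\,\v g+O_\epsilon(h_0^{-2}),\qquad
k^{-1}\curl\curl\v P_{\v g}=ic^{-1}e^{ik\psi}b\,\v\nu\times\v g+O_\epsilon(h_0^{-2}).
\]
Take $A=(0,\v P_{\v e'})$ if $l=1$, and $A=(\v P_{\v e},0)$ otherwise. With $\cC A=(\v D_0,\v B_0)$, let
\[
\Psi=(\cG_2-\cG_1)\cC A=\big(\curl(\hat\alpha\v B_0)-\hat\gamma\v D_0,\ -\curl(\hat\beta\v D_0);\ 0,\hat\xi\v D_0,0,0\big).
\]
The terms containing $\nabla\hat\alpha$ or $\nabla\hat\beta$ have norm at most $C_0\Lambda/(kh)$. Up to $O_\epsilon(\Lambda h_0^{-2})$, therefore,
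\[
\Psi^\me=e^{ik\psi}b\,(-ic^{-1}f_1\v e,\ 0)\ \text{ if }l=1,\qquad
\Psi^\me=e^{ik\psi}b\,(-f_3\v e,\ -ic^{-1}f_2\v e')\ \text{ otherwise}.
\]
By \eqref{energy}, the solution $V=e^{t\cG_2}\Psi$ satisfies $\|V^\me\|_Q\le C_0\Lambda$ and $\|V^\mb\|_Q\le C_0\Lambda/\epsilon_0$.

Suppose first that $l\le3$. By \eqref{pol} and \eqref{beam1}, up to $O_\epsilon(\Lambda h_0^{-2})$,
\[
(\Psi,Z(0))=-i\int c^{-1}f_1|b|^2\ \text{ if }l=1,\qquad
(\Psi,Z(0))=-\int\big(f_3+if_2/\beta_2\big)|b|^2\ \text{ if }l=2,3 .
\]
As $f$ is real, the integral has modulus at least $c_0\Lambda$. The block $\mb$ of $\cP_2Z$ is zero, so
\[
|(V,\cP_2Z)_Q|\le C_0\Lambda(\epsilon+C_\epsilon h_0^{-2}).
\]

Suppose next that $l=4$. Then
\[
\epsilon_0(\Psi,Z(0))=-\int\frac{\rho_f}{\rho_e}f_4|b|^2+O_\epsilon(\Lambda h_0^{-2}),
\]
and again the integral has modulus at least $c_0\Lambda$. The block $\me$ of $\cP_2Z$ is $\xi_2$ times a component of $Z$, and its norm is at most $C_\epsilon$. Hence
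\[
\epsilon_0|(V,\cP_2Z)_Q|\le C_0\Lambda(\epsilon+C_\epsilon h_0^{-2})+C_\epsilon\epsilon_0\Lambda .
\]

We now fix $\epsilon$ small, then $\epsilon_0$ small, then $h_0$ large. In all cases \eqref{green} yields
\begin{equation}\label{lower}
|\langle\cM_2\Psi,Z\rangle|\ge c_0\Lambda .
\end{equation}
From here on, $C_0$ and $c_0$ may depend on $\epsilon,\epsilon_0,h_0$.

\subsection{Counting singular values}

We want to insert \eqref{key} in \eqref{lower}. The state $\cG_1\cC A$ is not divergence free, but its electromagnetic block equals $\cC A'+\Theta$, where
\[
A'=(\alpha_1\v B_0-\gamma_1\v A_1,\ -\beta_1\v D_0),\qquad \Theta=(\nabla\gamma_1\times\v A_1,\ 0).
\]
Its block $\mb$ is annihilated by $\cD$. Thus \eqref{key} reads
\begin{equation}\label{key2}
\cM_2\Psi+\cD\Theta=\partial_t\cD\cC A-\cD\cC A' .
\end{equation}
The term $\cD\Theta$ is negligible. Indeed, by \eqref{green},
\[
\langle\cD\Theta,Z\rangle=-(e^{t\cG_2}\Theta-e^{t\cG_1}\Theta,\cP_2Z)_Q-(e^{t\cG_1}\Theta,(\cP_2-\cP_1)Z)_Q .
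\]
We have $\|\Theta\|\le C_0/k$, $\|\Theta\|_{H^1}\le C_0$ and $\|(\hat\alpha,\hat\beta)\|_\infty\le C_0\Lambda/k$. By \eqref{lip}, the difference of solutions in the first product is $O(\Lambda/k)$. Also $\|\cP_2Z\|_Q\le C_0$, and $\|(\cP_2-\cP_1)Z\|_Q\le C_0\Lambda$ by \eqref{beam2}. So $|\langle\cD\Theta,Z\rangle|\le C_0\Lambda/k$.

The trace theorem and \eqref{beam2} give $\|Z\|_{H^1(\Sigma)}\le C_0k^2$ and $\|\partial_tZ\|_{H^1(\Sigma)}\le C_0k^3$. We test \eqref{key2} with $Z$, integrate by parts in $t$, and use \eqref{lower}. For $k_0$ large,
\begin{equation}\label{lower2}
k^3\|\cD\cC A\|_{H^{-1}(\Sigma)}+k^2\|\cD\cC A'\|_{H^{-1}(\Sigma)}\ge c_0\delta .
\end{equation}
The potentials $A$ and $A'$ depend linearly on $b$. Since $m-3\ge s+4$, they satisfy
\begin{equation}\label{norms}
\|A\|_{\mathcal W}\le C_0k^{s+2},\qquad \|A'\|_{\mathcal W}\le C_0k^{s+3}.
\end{equation}

The ball $\mathcal B$ contains $N\ge c_0(\ell/h)^3\ge c_0k^{3/2}(\delta/k)^{3/m}$ disjoint balls of radius $h$. Place a rescaled copy of one fixed bump function in each of them, and let $E$ be their span. Every unit vector $b\in E$ satisfies \eqref{amp}.

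Suppose that fewer than $N/2$ singular values of $\cD\cC$ exceed a number $\varsigma$. Requiring $A$ and $A'$ to be orthogonal to the corresponding singular vectors imposes fewer than $N$ linear conditions on $b\in E$. Some unit vector $b$ satisfies them. For this $b$, \eqref{lower2} and \eqref{norms} give $C_0\varsigma k^{s+5}\ge c_0\delta$. This proves Proposition \ref{sv}.\qed

\subsection{From singular values to one experiment}

Suppose that $\cD\cC$ has $N$ singular values $\varsigma_1,\dots,\varsigma_N$ larger than $\varsigma$, with left singular vectors $y_1,\dots,y_N$. The coordinates of $\cD W$ along the $y_i$ are independent centered Gaussian variables with standard deviations $\varsigma_i$. Each lies in any given interval of length $\varsigma/2$ with probability at most $1/(2\sqrt{2\pi})<e^{-1}$. Therefore
\begin{equation}\label{ball}
\mathbb P\big(\|\cD(U_*+W)\|_{H^{-1}(\Sigma)}\le\varsigma/4\big)\le e^{-N}.
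\end{equation}

Define $a$ by $1/\theta=1+a(s+5)$. The assumption on $\theta$ means that $a>4/(m-2s-12)$, that is,
\begin{equation}\label{gap}
\mu:=\frac a2-\frac{1+a}{m}>\frac1{m\theta}.
\end{equation}
Let $S_j=\{(q_1,q_2)\in\cQ^2:\|\hat q\|_\infty\ge2^{-j}\}$. For large $j$, we apply Proposition \ref{sv} with $\delta=2^{-j}$ and $k=2^{aj}$. By \eqref{ball}, every pair in $S_j$ satisfies
\[
\mathbb P\big(\mathfrak O\le \varepsilon_j\big)\le\exp(-c_02^{3\mu j}),\qquad\text{where }\varepsilon_j=c_02^{-j/\theta}.
\]

By the theorem of Kolmogorov and Tikhomirov \cite{KT}, a bounded subset of $W^{m,\infty}(\Omega)$ can be covered by $\exp(C_0\varepsilon^{-3/m})$ balls of radius $\varepsilon$ in $L^\infty(\Omega)$. So $S_j$ contains an $(\varepsilon_j/j)$-net with at most $\exp(C_0j^{3/m}2^{3j/(m\theta)})$ elements. By \eqref{gap},
\[
\sum_j\exp\big(C_0j^{3/m}2^{3j/(m\theta)}-c_02^{3\mu j}\big)<\infty .
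\]
The Borel--Cantelli lemma shows that, almost surely, for all large $j$ every pair in the $j$-th net has $\mathfrak O>\varepsilon_j$. By \eqref{lipdata}, passing from a pair in $S_j$ to the nearest pair of the net changes $\mathfrak O$ by at most $C_0\|U_0\|_{H^1}\varepsilon_j/j$. Almost surely, then, there is $j_0$ such that
\[
\mathfrak O\ge\varepsilon_j/2\qquad\text{for all }j\ge j_0\text{ and all }(q_1,q_2)\in S_j .
\]
Given $q_1\ne q_2$, let $j\ge j_0$ be the least index with $(q_1,q_2)\in S_j$. Then
\[
\|\hat q\|_\infty\le C_02^{j_0}2^{-j}\le C_02^{j_0}\,\mathfrak O^\theta .
\]
This is the estimate of Theorem \ref{main}.\qed

\section{Optimality}\label{sec:opt}

That trapped rays obstruct stability is a classical principle, going back to Ralston \cite{Ralston}. We use it to show that Theorem \ref{main} extends neither to all initial values nor to $\theta=1$.

\begin{theorem}\label{sharp}
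Let $\omega$ be a neighborhood of $\partial\Omega$ with $\overline\omega\ne\overline\Omega$. There are smooth Biot coefficients with $\cZ=\emptyset$, and functions $\xi_k\in C_c^\infty(\Omega\setminus\overline\omega)$ bounded in $W^{m,\infty}$ with $\|\xi_k\|\ge c_0k^{-m}$ for large integers $k$, such that the following holds for every $T$. Let $q_1=(1,1,1,1)$ and $q_2=(1,1,1,1+\xi_k)$.
\begin{enumerate}
\item[(i)] If $U_0\in\cX\cap H_0^s$ and $s\ge2J+1$ with $J\ge1$ an integer, then $\mathfrak O=O(k^{-m-J})$.
\item[(ii)] If $U_0\in\cX\cap C_c^\infty(\Omega)^6$, then the two electromagnetic fields coincide, and for all $j,J$
\[
\|(\v u_2-\v u_1,\v w_2-\v w_1)\|_{H^j(Q_\omega)}=O(k^{-J}).
\]
\end{enumerate}
\end{theorem}

By (i), no finite family of initial values in $\cX\cap H_0^s$ gives an exponent larger than $m/(m+J)$, where $J=\lfloor(s-1)/2\rfloor$. For $s\ge3$, the loss $1-\theta$ in Theorem \ref{main} thus has the correct order $s/m$. By (ii), smooth compactly supported initial values give no H\"older estimate at all. Such values can be taken equal to prescribed constants on $\Omega\setminus\omega$, and so can satisfy the rank condition of \cite{BTX} on the set where it is used. Hence pseudoconvexity cannot simply be deleted from the theorem of \cite{BTX}.

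\begin{proof}
Choose cylindrical coordinates $(\varrho,\vartheta,x_3)$ and a closed solid torus of revolution $\mathbb T\subset\Omega\setminus\overline\omega$ that avoids the axis. Let $\phi$ be smooth and positive on $\overline\Omega$, with $\phi=\varrho^{-2}$ near $\mathbb T$. Take
\[
\lambda=M=2,\quad G=3,\quad C=\eta/\kappa=1,\quad \rho=\rho_e=2\phi,\quad \rho_f=\phi .
\]
The squared shear speed is $2/\phi$, and the squared compressional speeds are $1/\phi$ and $5/\phi$. So $\cZ=\emptyset$. Near $\mathbb T$, the block $\mb$ of $\v A(\zeta)\v Q$ has the eigenvalues $c\varrho|\zeta|$, with $c\in\{0,\pm1,\pm\sqrt2,\pm\sqrt5\}$ and constant multiplicities. Let $\v N$ be this matrix at $\zeta=\nabla\vartheta$. Its eigenvalues are the constants $c$, and we denote its spectral projections by $\pi_c$.

Put $\xi_k=k^{-m}\chi\cos k\vartheta$, where $\chi\ne0$ is smooth, real, supported in $\mathbb T$, and $|\chi|\le1/2$. The fields $\v D,\v B$ do not depend on $\xi$. Let $\cG^\mb$ be the generator of the Biot block and $\mathcal S=\partial_t-\cG^\mb$. Then $U_2^\mb-U_1^\mb=k^{-m}\operatorname{Re}V$, where
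\[
\mathcal SV=e^{ik\vartheta}F,\qquad F=(0,\chi\v D,0,0),\qquad V(0)=0 .
\]

Write $\mathcal Y^r=\bigcap_{i\le r}C^i([0,T];H^{r-i}(\Omega))$. If $U_0\in H_0^s$, it lies in the domain of the $s$-th power of the Maxwell generator. The fields $\v D,\v B$ remain divergence free, because $\gamma$ is constant. Interior div--curl estimates then give $F\in\mathcal Y^s$.

We approximate $V$ by
\[
V_J=e^{ik\vartheta}\sum_ce^{ikct}\sum_{j=0}^Jk^{-j}a_{c,j},
\]
and impose, for $0\le j\le J$,
\[
i(c-\v N)a_{c,j}+\mathcal Sa_{c,j-1}=F_{c,j},\qquad \sum_ca_{c,j}(0)=0 .
\]
Here $a_{c,-1}=0$, $F_{0,1}=F$, and all other $F_{c,j}$ vanish. The $j$-th equation determines $(1-\pi_c)a_{c,j}$. We determine $\pi_ca_{c,j}$ from the solvability condition $\pi_c(\mathcal Sa_{c,j}-F_{c,j+1})=0$, with the initial value
\[
\pi_ca_{c,j}(0)=-\pi_c\sum_{c'}(1-\pi_{c'})a_{c',j}(0).
\]
As in \eqref{diff}, $\pi_c\mathcal S\pi_c$ equals $\pi_c(\partial_t-c\,\partial_\vartheta)\pi_c$ up to order zero. This is transport along circles, which preserves $\mathbb T$. By induction, $a_{c,j}$ is supported in $\mathbb T$ and belongs to $\mathcal Y^{s-2j}$. The residual is
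\[
\mathcal SV_J-e^{ik\vartheta}F=k^{-J}e^{ik\vartheta}\sum_ce^{ikct}\mathcal Sa_{c,J},
\]
which is $O(k^{-J})$ in $L^2(Q)$. By \eqref{energy}, so is $V-V_J$. Since $V_J=0$ outside $\mathbb T$, (i) follows from \eqref{collar}.

In case (ii), $J$ is arbitrary. The residual is smooth, is supported in $\mathbb T$, and has derivatives of order $i$ of size $O(k^{i-J})$. Differentiating the equation in time shows that every time derivative of $V$ is $O(k^{-\infty})$ in $L^2$ outside $\mathbb T$. Let $\v u,\v w,p$ be the fields associated with $V$. Outside $\mathbb T$, we have $\div\v w=-(p+C\div\v u)/M$ and
\begin{align*}
\div\big((\lambda-C^2/M)(\div\v u)\v I+2G\sym\nabla\v u\big)&=\rho\partial_t^2\v u+\rho_f\partial_t^2\v w+\nabla(Cp/M),\\
\div(\rho_e^{-1}\nabla p)&=-\div\big(\tfrac{\rho_f}{\rho_e}\partial_t^2\v u+\partial_t^2\v w+\tfrac{\eta}{\kappa\rho_e}\partial_t\v w\big),\\
\rho_e\partial_t^2\v w+\tfrac\eta\kappa\partial_t\v w&=-\rho_f\partial_t^2\v u-\nabla p .
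\end{align*}
The first two equations are elliptic, with traction and Dirichlet conditions on $\partial\Omega$. The third is an ordinary differential equation in $t$.

Consider the claim that all time derivatives of $(\v u,p,\v w)$ are $O(k^{-\infty})$ in $H^j\times H^j\times H^{j-1}$ outside every neighborhood of $\mathbb T$. For $j=1$ it follows from Korn's inequality and the third equation. If it holds for $j$, the first two right-hand sides are $O(k^{-\infty})$ in $H^{j-1}$, by the formula for $\div\v w$. Elliptic regularity and the third equation then give the claim for $j+1$. This proves (ii).
\end{proof}

\section{Conclusion}

For almost every initial value, one electroseismic experiment determines the electromagnetic parameters and, under (H), the coupling coefficient. No condition on the geometry of rays is needed, and the H\"older exponent approaches $1$ at the optimal rate in the smoothness of the media. We have not decided whether (H) can be dropped, nor how far the threshold $m>2s+12$ can be lowered. It also remains open whether uniqueness, without H\"older stability, holds in trapping media for every pair of smooth initial values satisfying the rank condition of \cite{BTX}.

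\end{document}
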